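\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{introrem}[introthm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\bP{\mathbb P}\def\bS{\mathbb S}
\def\cF{\mathcal F}\def\cH{\mathcal H}\def\cO{\mathcal O}\def\cV{\mathcal V}\def\cA{\mathcal A}
\def\Ga{\Gamma}\def\ga{\gamma}\def\La{\Lambda}\def\la{\lambda}\def\Om{\Omega}
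\def\eps{\varepsilon}\def\geo{\partial_\infty}

\title[Cohomology of Anosov quotients]{Poincar\'e series of currents\\ and the cohomology of Anosov quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study holomorphic cohomology on the compact quotients $X=\Om/\Ga$ of domains in complex flag manifolds by Anosov subgroups. Given an ample line bundle $L$ adapted to $\Ga$, we prove that for large $k$ and in every degree, the cohomology of $L^k$ on $X$ equals the cohomology of $\Ga$ with coefficients in the Borel--Weil representation. Every Borel--Anosov subgroup of a simple group has an adapted bundle, and nothing is assumed about the size of the limit set. The proof sums the $\Ga$-translates of currents with values in $L^k$. For surface groups we also remove the Hausdorff dimension hypothesis from the theorems of Dumas and Sanders on low degree cohomology and on K\"ahler metrics, and we determine the meromorphic functions on $X$.
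\end{abstract}

\maketitle

\section*{Introduction}

The aim of this paper is to carry the Eichler--Shimura isomorphism from Kleinian groups over to discrete subgroups of complex Lie groups of higher rank.

We begin with rank one. Let $\Ga<\SL(2,\R)$ be a torsion-free cocompact Fuchsian group and let $\Om=\bP^1(\C)\setminus\bP^1(\R)$. The theorem of Eichler and Shimura \cite{Sh} can be written as
$$
H^q(\Om/\Ga,\cO(k))\cong H^q\big(\Ga,H^0(\bP^1,\cO(k))\big),\qquad k>0 .
$$
Bers \cite{Be} compared the two sides for finitely generated Kleinian groups, and deduced his area inequalities.

In higher rank, $\bP^1$ is replaced by a flag manifold $\cF=G/P$ of a connected complex semisimple Lie group $G$, and $\Ga$ by an Anosov subgroup of $G$. Following Guichard--Wienhard \cite{GW} and Kapovich--Leeb--Porti \cite{KLP1}, one removes from $\cF$ a \emph{balanced thickening} $\Th(\La)$ of the limit set, which is a union of Schubert varieties indexed by $\geo\Ga$. The complement $\Om$ has a compact quotient $X=\Om/\Ga$.

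Dumas and Sanders \cite{DS} asked for the cohomology of line bundles on $X$, for its Picard group and its meromorphic functions, and whether $X$ can be K\"ahler. Their answers, like the earlier ones of L\'arusson \cite{La}, Seade--Verjovsky \cite{SV} and Miebach--Oeljeklaus \cite{MO} for Schottky groups, rest on removable singularity theorems. For instance, let $L$ be an effective homogeneous line bundle on $\cF=G/B$ and let $n=\dim\cF$. They prove that if $\Th(\La)$ has zero Hausdorff measure in dimension $2n-2j-2$, then
$$
H^q(X,L)\cong H^q(\Ga,H^0(\cF,L))\qquad\text{for } q<j .
$$
This never reaches the middle degree, and it gives nothing when the limit set is large. In \cite[\S1.1]{DS} they raise the problem of removing such hypotheses.

Our main result holds in all degrees, whatever the size of the limit set. From now on $\Ga<G$ is infinite, finitely generated and torsion-free. We write $|\ga|$ for the word length, $\mu$ for the Cartan projection and $W$ for the Weyl group. Let $\la$ be a nonzero dominant weight of $G$, let $V_\la$ be the irreducible representation of highest weight $\la$, let $\cF=G/P\subset\bP(V_\la)$ be the closed orbit, and let $L=\cO(1)|_\cF$. We say that $\la$ is \emph{adapted} to $\Ga$ if there are a subset $I\subset W$ and constants $a,b>0$ such that, for all $\ga\in\Ga$,
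\begin{equation}\label{eq:adapted}
\begin{aligned}
\langle w\la,\mu(\ga)\rangle&\geqslant a|\ga|-b &&\text{if } w\in I,\\
\langle w\la,\mu(\ga)\rangle&\leqslant -a|\ga|+b &&\text{if } w\notin I .
\end{aligned}\tag{$*$}
\end{equation}
Then $\Ga$ is Anosov and $I$ is a balanced thickening (Proposition \ref{prop:convex}). Let $X$ be the corresponding compact quotient. A $\Ga$-equivariant bundle on $\cF$ induces a bundle on $X$, which we denote by the same letter.

\begin{introthm}\label{thm:main}
Suppose that $\la$ is adapted to $\Ga$. For every $\Ga$-equivariant holomorphic vector bundle $E$ on $\cF$ there is $k_0$ such that
$$
H^q(X,E\otimes L^k)\cong H^q\big(\Ga,H^0(\cF,E\otimes L^k)\big)
$$
for all $k\geqslant k_0$ and all $q\geqslant0$. In particular, $H^q(X,L^k)\cong H^q(\Ga,V_{k\la}^*)$ for all large $k$ and all $q$.
\end{introthm}

Serre duality then gives the cohomology of $E\otimes L^{-k}$. Thus, when $P$ is maximal, the theorem covers all but finitely many homogeneous line bundles.

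If $G$ is simple, its highest root $\theta$ is adapted to \emph{every} Borel--Anosov subgroup, since each $w\theta$ is a root. For $G=\SL(d,\C)$ the corresponding flag manifold consists of the incident point--hyperplane pairs.

\begin{introcor}\label{cor:adjoint}
Let $G$ be simple, let $\Ga<G$ be Borel--Anosov and let $\la=\theta$. Then $H^q(X,L^k)\cong H^q(\Ga,V_{k\theta}^*)$ for all large $k$ and all $q$. If $\Ga$ is a Zariski dense closed surface group of genus $g$, then this space vanishes for $q\ne1$ and has dimension $(2g-2)\dim V_{k\theta}$ for $q=1$.
\end{introcor}

In low degrees neither a twist nor an adapted weight is needed. In the next two theorems $\Ga$ is any Anosov subgroup, and $X$ comes from any balanced thickening of the matching type in any flag manifold $\cF$. Let $m$ be the complex codimension in $\cF$ of the thickening of one point, and let $c$ be the cohomological dimension of $\Ga$. We write $H^q_\Ga$ for equivariant cohomology, so that $H^q_\Ga(\cF,E)=H^q(\Ga,H^0(\cF,E))$ when $E$ has no higher cohomology.

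\begin{introthm}\label{thm:low}
For every $\Ga$-equivariant holomorphic vector bundle $E$ on $\cF$, the restriction map $H^q_\Ga(\cF,E)\to H^q(X,E)$ is bijective for $q<m-c$ and injective for $q=m-c$. If $m\geqslant c+2$, then $\Pic(X)$ is the group of $\Ga$-equivariant line bundles on $\cF$.
\end{introthm}

For surface groups the isomorphism holds for $q\leqslant m-3$. This is the largest range that the Hausdorff measure hypothesis of \cite{DS} can give, since that hypothesis forces $j\leqslant m-2$.

\begin{introthm}\label{thm:mero}
Let $G$ be simple of rank at least $2$, and let $\Ga<G$ be an Anosov subgroup isomorphic to a closed hyperbolic surface group or to a nonabelian free group. Then the field of meromorphic functions on $X$ is the field of $\Ga$-invariant rational functions on $\cF$. It is reduced to $\C$ if $\Ga$ is Zariski dense. Moreover, $X$ is not bimeromorphic to a K\"ahler manifold.
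\end{introthm}

For these groups, this confirms the expectation of \cite[\S1.1]{DS} that a generic quotient has only constant meromorphic functions. It also shows that $X$ is never Moishezon.

\begin{introrem}
We do not compute every cohomology group of every line bundle on $X$. The bound $k_0$ is not made explicit, and Theorem \ref{thm:main} says nothing about ample bundles that are not adapted to the given thickening. Its formula can fail for $k=0$, and it can fail for all large powers of a bundle that is not adapted; see Section \ref{sec:examples}.
\end{introrem}

\medskip
{\bf Idea of the proof of Theorem \ref{thm:main}.} The starting point is the work of Dang, Kapovich, Lyubich and Zhao \cite{DKLZ}, who sum the $\Ga$-translates of a current on $\cF$. Their mechanism is that a large element of $\Ga$ collapses whatever avoids its repelling thickening onto its attracting thickening, while the remaining bad terms are shown separately to be negligible. In their setting mass is conserved. The series therefore has to be renormalized, and it converges to a Gibbs current.

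We apply this mechanism to currents with values in $L^k$. Now the collapse also shrinks the fibers of the bundle, the series converges without weights, and nothing is left on the limit set. Hence every form on $X$ extends canonically to an invariant current on $\cF$ (Proposition \ref{prop:poincare}). The main point is then to show that this space of currents has no higher $\Ga$-cohomology (Proposition \ref{prop:acyclic}). We construct an operator on cochains which is homotopic to the identity and is the sum of a good and a bad part. The good part cancels by antisymmetry, and the bad part has small norm.

We use the method of \cite{DKLZ} but none of its theorems. Several other ideas are borrowed. In real rank one, Bunke and Olbrich \cite{BO} extended invariant distributions by Poincar\'e series and computed group cohomology with coefficients in distributions. The analogy between $\Om$ and the stable locus in geometric invariant theory comes from \cite{KLP1}. In its light, Theorem \ref{thm:main} is a counterpart for discrete groups of Teleman's theorem \cite{Te} that quantization commutes with reduction. Straightening chains in a Rips complex is standard; compare \cite{Mi}. Theorems \ref{thm:low} and \ref{thm:mero} have separate and shorter proofs, which use only the projection of $\Th(\La)$ to $\geo\Ga$.

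\medskip
{\bf Organization of the paper.} Section \ref{sec:hyp} introduces convex actions of hyperbolic groups on line bundles. In Section \ref{sec:flag} we show that adapted weights give such actions. The core of the paper is Section \ref{sec:series}, where Theorem \ref{thm:main} is proved. Theorems \ref{thm:low} and \ref{thm:mero} are proved in Section \ref{sec:remove}. Section \ref{sec:examples} contains examples.

\section{Hyperbolic groups and convex actions}\label{sec:hyp}

In this section $\Ga$ is an infinite torsion-free hyperbolic group with the word metric $d(x,y)=|x^{-1}y|$.

\subsection{Rips complexes}

Choose $\delta\geqslant0$ such that
$$
d(x,y)+d(z,t)\leqslant\max\{d(x,z)+d(y,t),\ d(x,t)+d(y,z)\}+2\delta
$$
for all $x,y,z,t\in\Ga$, and fix an even integer $D\geqslant\max(2,4\delta)$. The simplices of the \emph{Rips complex} of a set $A\subset\Ga$ are the subsets of $A$ of diameter at most $D$. A \emph{star} is a finite union of geodesic segments of $\Ga$ issuing from one point $o$. The next lemma is Rips' classical argument.

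\begin{lem}\label{lem:rips}
The Rips complex of a star $A$ is contractible.
\end{lem}

\begin{proof}
Let $x\in A$ be farthest from $o$. If $d(o,x)\leqslant D/2$, the complex is a simplex. Otherwise take $x'\in A$ on a geodesic from $o$ to $x$ with $d(x,x')=D/2$. For $y\in A$ with $d(x,y)\leqslant D$ we have
\begin{align*}
d(y,x')+d(o,x)&\leqslant\max\{d(y,o)+d(x',x),\ d(y,x)+d(x',o)\}+2\delta\\
&\leqslant d(o,x)+D/2+2\delta ,
\end{align*}
so $d(y,x')\leqslant D$. Thus the link of $x$ is a cone with apex $x'$, and deleting $x$ preserves the homotopy type. Since $A\setminus\{x\}$ is a star, we conclude by induction.
\end{proof}

It follows that the Rips complex of $\Ga$ is contractible, and that the cohomological dimension $c$ of $\Ga$ is finite. Let $S_i=\C[\Ga^{i+1}]$ be the standard resolution of the trivial module $\C$. Let $R_i\subset S_i$ be spanned by the tuples of diameter at most $D$. Then $R_\bullet$ is a resolution of $\C$ by finitely generated free $\C[\Ga]$-modules. A basis consists of the tuples in $R_i$ that begin with $1$.

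\subsection{Convex actions}

Suppose that $\Ga$ acts holomorphically on a compact complex manifold $Y$ and on a line bundle $L\to Y$. Let $\hat Y$ be the complement of the zero section in $L^{-1}$, equipped with a smooth Hermitian norm. For $v\in\hat Y$, lying over the point $[v]\in Y$, set
$$
N_v(x)=\|x^{-1}v\|\quad(x\in\Ga),\qquad \nu(v)=\inf_{x\in\Ga}N_v(x).
$$
We have $N_{\ga v}(\ga x)=N_v(x)$ and $\nu(\ga v)=\nu(v)$.

\begin{defi}\label{def:convex}
The action is \emph{convex} if there are $C\geqslant1$ and $a>0$ such that
\begin{equation}\label{eq:convex}
N_v(y)\leqslant C\big(e^{-a\,d(x,y)}N_v(x)+e^{-a\,d(y,z)}N_v(z)\big)
\end{equation}
whenever $v\in\hat Y$ and $y$ lies on a geodesic from $x$ to $z$. Its \emph{stable set} is $\Om=\{[v]:\nu(v)>0\}$.
\end{defi}

For the rest of this section the action is convex.

\begin{lem}\label{lem:stable}
The set $\Om$ is open, and $\Ga$ acts on it freely, properly and cocompactly. For every compact $Z\subset\Om$ there is $\kappa\in(0,1]$ such that
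\begin{equation}\label{eq:growth}
N_v(x)\geqslant\kappa e^{a|x|}\|v\|\qquad\text{for all }[v]\in Z,\ x\in\Ga .
\end{equation}
\end{lem}

\begin{proof}
Let $O_r$ be the open set of points $[v]$ such that $N_v(y)>2C\|v\|$ whenever $|y|=r$. Take $[v]\in O_r$ and $|z|\geqslant r$. Apply \eqref{eq:convex} to a geodesic from $1$ to $z$ and to its point $y$ with $|y|=r$. We get $N_v(z)\geqslant e^{a(|z|-r)}\|v\|$. Hence \eqref{eq:growth} holds on $O_r$ with some constant, and $O_r\subset\Om$.

Conversely, let $\nu(v)>0$ and choose $j$ with $Ce^{-aj}\|v\|\leqslant\nu(v)/2$. For $|z|\geqslant j$, the inequality \eqref{eq:convex} with $|y|=j$ gives $\nu(v)/2\leqslant Ce^{-a(|z|-j)}N_v(z)$. Thus $N_v$ is a proper function, and $[v]\in O_r$ for large $r$. So $\Om=\bigcup O_r$ is open, and \eqref{eq:growth} follows by compactness.

If $[v]$ and $[\ga^{-1}v]$ both lie in $Z$, then two applications of \eqref{eq:growth} give $\kappa e^{a|\ga|}\leqslant1$. The action is therefore proper, and it is free because $\Ga$ has no torsion. Finally, $N_v$ attains its minimum when $[v]\in\Om$. Hence every orbit in $\Om$ meets the compact set $\{[v]:N_v(x)\geqslant\|v\|\text{ for all }x\}\subset\Om$.
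\end{proof}

\subsection{Straightening}

\begin{lem}\label{lem:straight}
There is a $\Ga$-equivariant chain map $\rho:S_\bullet\to R_\bullet$, equal to the identity in degree $0$, with the following properties:
\begin{enumerate}
\item $\rho(y_0,\dots,y_i)$ is an alternating function of $y_0,\dots,y_i$.
\item If $y$ is an entry of a tuple occurring in $\rho(y_0,\dots,y_i)$, then
$$
N_v(y)\leqslant(2C)^i\max_lN_v(y_l)\qquad\text{for all }v\in\hat Y.
$$
\end{enumerate}
\end{lem}

\begin{proof}
We first construct a chain map satisfying (2), by induction on $i$. Let $\sigma=(1,y_1,\dots,y_i)$. Then $\rho(\partial\sigma)$ is a reduced cycle in $R_{i-1}$. If it is zero, set $\rho(\sigma)=0$. Otherwise let $A_0$ be its finite set of entries, and join one point of $A_0$ to all the others by geodesics. This gives a star $A$. By \eqref{eq:convex}, $\max_AN_v\leqslant2C\max_{A_0}N_v$ for every $v$. By Lemma \ref{lem:rips}, the cycle bounds a chain of $R_i$ with entries in $A$. Define $\rho(\sigma)$ to be this chain, and extend by equivariance.

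To obtain (1), precompose $\rho$ with the antisymmetrization of $S_\bullet$. This is an equivariant chain map which only permutes entries, so (2) is preserved.
\end{proof}

\section{Flag manifolds and Anosov subgroups}\label{sec:flag}

\subsection{Thickenings}

Fix a maximal torus and a Borel subgroup $B$ containing it, together with a compatible maximal compact subgroup $K<G$. For each $\ga\in G$ choose $g_\ga\in K$ with $\ga\in g_\ga\exp(\mu(\ga))K$. A \emph{balanced thickening} is a lower ideal $I\subset W$ for the Bruhat order such that $w_0I=W\setminus I$, where $w_0$ is the longest element.

Let $P,Q\supset B$ be parabolic subgroups. Suppose that $I$ is invariant on the left under the Weyl group of $Q$ and on the right under that of $P$. Then
$$
\Th(gQ)=g\cdot\bigcup_{w\in I}BwP/P
$$
is a well-defined projective subvariety of $\cF=G/P$. The set of pairs $(x,z)\in G/Q\times\cF$ with $z\in\Th(x)$ is closed.

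Let $\Theta$ be a nonempty set of simple roots, invariant under the opposition involution. Let $Q$ be generated by $B$ and the simple reflections $s_\alpha$ with $\alpha\notin\Theta$. The group $\Ga$ is \emph{$Q$-Anosov} if there are $a',b'>0$ such that $\alpha(\mu(\ga))\geqslant a'|\ga|-b'$ for all $\alpha\in\Theta$ and $\ga\in\Ga$. It is \emph{Borel--Anosov} if this holds with $Q=B$. We use the following known facts. See \cite{KLP2,BPS,GGKW} for (1) and (2), and \cite{KLP1} for (3).

\begin{thm}\label{thm:known}
Let $\Ga$ be $Q$-Anosov.
\begin{enumerate}
\item $\Ga$ is hyperbolic, and there is a continuous equivariant map $\xi:\geo\Ga\to G/Q$ which sends distinct points to opposite points.
\item If a sequence $\ga_j\in\Ga$ converges to $\eta\in\geo\Ga$, then $g_{\ga_j}Q\to\xi(\eta)$.
\item For $I$ as above, the varieties $\Th(\xi(\eta))$, $\eta\in\geo\Ga$, are pairwise disjoint. The group $\Ga$ acts properly and cocompactly on the complement of their union $\Th(\La)$.
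\end{enumerate}
\end{thm}

\subsection{Adapted weights}

Equip $V_\la$ with a $K$-invariant Hermitian norm. For $Y=\cF\subset\bP(V_\la)$ and $L=\cO(1)$, the space $\hat Y$ consists of the nonzero vectors lying over $\cF$.

\begin{prop}\label{prop:convex}
Suppose that $\la$ is adapted to $\Ga$. Then $I$ is a balanced thickening, and $\Ga$ is $Q$-Anosov for a parabolic subgroup $Q$ whose Weyl group preserves $I$. The action of $\Ga$ on $(\cF,L)$ is convex, and its stable set is $\cF\setminus\Th(\La)$.
\end{prop}

\begin{proof}
{\bf Step 1: the thickening.} By \eqref{eq:adapted}, when $|\ga|$ is large we have $w\in I$ if and only if $\langle w\la,\mu(\ga)\rangle>0$. Hence:
\begin{equation}\label{eq:order}
\text{if $w\in I$ and $w'\la-w\la$ is a sum of positive roots, then $w'\in I$.}
\end{equation}
So $I$ is a Bruhat ideal. It is right-invariant under the stabilizer of $\la$, which is the Weyl group of $P$. It is balanced because $\mu(\ga^{-1})=-w_0\mu(\ga)$.

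Let $\Theta$ be the set of simple roots $\alpha$ with $s_\alpha I\ne I$. Since $w_0I=W\setminus I$, this set is nonempty and invariant under the opposition involution. For $\alpha\in\Theta$ pick $w\in I$ with $s_\alpha w\notin I$. Then
$$
\langle w\la,\alpha^\vee\rangle\,\alpha(\mu(\ga))=\langle w\la-s_\alpha w\la,\mu(\ga)\rangle\geqslant2a|\ga|-2b .
$$
As $\alpha(\mu(\ga))\geqslant0$, the group $\Ga$ is $Q$-Anosov.

\smallskip
{\bf Step 2: equations of the thickening.} Let $v_w$ be a unit vector of weight $w\la$. For $g\in K$ and $v\in\hat Y$ set
$$
h(g,v)=\max_{w\notin I}|\langle g^{-1}v,v_w\rangle| .
$$
A vector over the cell $BwP/P$ is a nonzero multiple of $v_w$ plus vectors of higher weight. By \eqref{eq:order}, $h(g,v)=0$ if and only if $[v]\in\Th(gQ)$. Since the weight spaces are orthogonal, \eqref{eq:adapted} gives
\begin{equation}\label{eq:lower}
N_v(\ga)=\|\exp(-\mu(\ga))g_\ga^{-1}v\|\geqslant e^{a|\ga|-b}\,h(g_\ga,v).
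\end{equation}
Theorem \ref{thm:known}(2) and the compactness of $K$ imply:
\begin{itemize}
\item[$(\dagger)$] If $\ga_j\to\eta\in\geo\Ga$ and $h(g_{\ga_j},u_j)/\|u_j\|\to0$ with $u_j\in\hat Y$, then all accumulation points of $[u_j]$ lie in $\Th(\xi(\eta))$.
\end{itemize}

{\bf Step 3: convexity.} By equivariance it suffices to prove \eqref{eq:convex} for $y=1$. We claim that there are $r,\eps>0$ such that
$$
h(g_x,v)+h(g_z,v)\geqslant\eps\|v\|
$$
whenever $1$ lies on a geodesic from $x$ to $z$ and $|x|,|z|\geqslant r$. Otherwise, after extraction, we find counterexamples $(x_j,z_j,v_j)$ in which $x_j$ and $z_j$ converge to distinct points of $\geo\Ga$. By $(\dagger)$ the thickenings of these two points meet, contradicting Theorem \ref{thm:known}(3). The claim and \eqref{eq:lower} give \eqref{eq:convex} for $|x|,|z|\geqslant r$. If $|x|<r$ or $|z|<r$, then \eqref{eq:convex} holds after enlarging $C$.

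\smallskip
{\bf Step 4: the stable set.} If $\nu(v)=0$, there is a sequence $\ga_j\to\eta\in\geo\Ga$ with $N_v(\ga_j)\to0$. By \eqref{eq:lower} and $(\dagger)$, $[v]\in\Th(\xi(\eta))$.

Conversely, suppose that $[v]\in\Th(\xi(\eta))$. Let $(x_j)$ be a geodesic ray from $1$ to $\eta$, and put $u_j=x_j^{-1}v$. Along a subsequence, $x_j^{-1}\to\zeta$ and $x_j^{-1}\eta\to\zeta'$. These limits are distinct, because $1$ lies on a ray from $x_j^{-1}$ to $x_j^{-1}\eta$. The points $[u_j]$ accumulate only on $\Th(\xi(\zeta'))$. By $(\dagger)$, there is $\eps'>0$ such that $h(g_{x_j^{-1}},u_j)\geqslant\eps'\|u_j\|$ for all large $j$ in the subsequence. Now \eqref{eq:lower} yields
$$
\|v\|=N_{u_j}(x_j^{-1})\geqslant\eps'e^{aj-b}N_v(x_j),
$$
so $\nu(v)=0$.
\end{proof}

\section{Poincar\'e series of currents}\label{sec:series}

\subsection{The toy case}

Let $\ga=\operatorname{diag}(2,1/2)$ act on $\bP^1$, and let $f$ be a smooth section of $\cO(k)$. Write $f=f_++f_-$, where $f_+$ vanishes near the repelling point and $f_-$ vanishes near the attracting point. If $k$ is large compared with $s$, the series
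$$
u=\sum_{j\geqslant0}\ga^jf_+-\sum_{j<0}\ga^jf_-
$$
converges in $C^s$, and $u-\ga u=f$. This is the vanishing of $H^1(\Z,\cdot)$ that we want to generalize. For a general group, the direction of summation will be the one in which $N_v$ decreases.

\subsection{Setup}

Consider any convex action on $(Y,L)$, and set $X=\Om/\Ga$. Fix a smooth $\Ga$-equivariant complex vector bundle $\cV\to Y$ and an integer $s\geqslant0$. Let $\cH_k$ be the space of sections of $\cV\otimes L^k$ of Sobolev class $s$. In the application $\cV=\Lambda^{0,q}\otimes E$, so that $\cH_k$ is a space of currents.

We need norms that are uniform in $k$. Let $\bS\subset\hat Y$ be the unit circle bundle. A section of $\cV\otimes L^k$ is a $\cV$-valued function on $\hat Y$ which is homogeneous of degree $k$. We give $\cH_k$ the norm of the restriction to $\bS$, for one fixed Sobolev norm on $\bS$. The group $\Ga$ acts on $\bS=\hat Y/\R_{>0}$. Let $\ga_\sharp$ be the induced action on sections of $\cV$ over $\bS$, which does not involve $k$. The action on $\cH_k$ is
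$$
\ga f=J_\ga^{\,k}\cdot\ga_\sharp f,\qquad\text{where}\quad J_\ga([v])=N_v(\ga)/\|v\| .
$$

\begin{lem}\label{lem:estimate}
There is $\beta>0$ such that for all $k\geqslant1$, $\ga\in\Ga$, $\psi\in C^\infty(Y)$ and $f\in\cH_k$,
$$
\|\psi\cdot\ga f\|\leqslant\beta k^se^{\beta|\ga|}\,\|\psi\|_{C^s}\Big(\max_{\supp\psi}J_\ga\Big)^k\|f\| .
$$
\end{lem}

\begin{proof}
Each generator acts by a bounded operator. So the norms of $\ga_\sharp$ and of $\ga$ acting on $C^s(Y)$ grow at most exponentially in $|\ga|$. By the cocycle identity $\log J_{\ga\ga'}=\log J_\ga+\ga(\log J_{\ga'})$, the same is true of $\|\log J_\ga\|_{C^s}$. The derivatives of order at most $s$ of $J_\ga^k=\exp(k\log J_\ga)$ are pointwise bounded by a constant times $k^s(1+\|\log J_\ga\|_{C^s})^sJ_\ga^k$. This bounds $\|\psi J_\ga^k\|_{C^s}$, and the lemma follows.
\end{proof}

Choose $\chi\in C_c^\infty(\Om)$ such that the translates $\chi_y=y\chi$, $y\in\Ga$, have sum $1$ on $\Om$. Let $\kappa$ be the constant of \eqref{eq:growth} for $Z=\supp\chi$. Since $\nu$ is invariant,
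\begin{equation}\label{eq:good}
N_v(y)\leqslant\kappa^{-1}\nu(v)\qquad\text{when }[v]\in\supp\chi_y .
\end{equation}
Set $M=\max\{J_x(z):|x|\leqslant D,\ z\in Y\}\geqslant1$, and fix $\eps>0$ with
\begin{equation}\label{eq:eps}
(2C)^c\kappa^{-1}M\eps\leqslant1/2 .
\end{equation}
The open sets $\{J_y<\eps\}$, $y\in\Ga$, cover $Y\setminus\Om$. Hence there is a finite smooth partition of unity
\begin{equation}\label{eq:partition}
1=\varphi+\sum_{y\in\Ga}\varphi_y,\qquad\supp\varphi\subset\Om,\quad\supp\varphi_y\subset\{J_y<\eps\} .
\end{equation}
None of these choices depends on $k$.

\subsection{Extension of invariant currents}

\begin{prop}\label{prop:poincare}
For large $k$, restriction to $\Om$ is an isomorphism from $\cH_k^\Ga$ onto the space of sections of $\cV\otimes L^k$ of Sobolev class $s$ over $X$.
\end{prop}

\begin{proof}
Let $f$ be such a section, lifted to $\Om$, and consider the Poincar\'e series
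$$
\tilde f=\sum_{\ga\in\Ga}\ga(\chi f).
$$
Choose $\chi'\in C_c^\infty(\Om)$ equal to $1$ on $\supp\chi$. If $[\ga^{-1}v]\in\supp\chi'$, then \eqref{eq:growth}, applied to the vector $\ga^{-1}v$ and to $x=\ga^{-1}$, gives $J_\ga([v])\leqslant e^{-a|\ga|}/\kappa'$. Here $\kappa'>0$ depends only on $\chi'$. Apply Lemma \ref{lem:estimate} with $\psi=\ga\chi'$. We obtain
$$
\|\ga(\chi f)\|\leqslant C_k\,e^{(\beta'-ka)|\ga|}\|\chi f\| ,
$$
where $\beta'$ is independent of $k$. As $\Ga$ has at most exponential growth, the series converges in $\cH_k$ for large $k$. Its sum is invariant and equals $f$ on $\Om$. This proves surjectivity.

Suppose that $u\in\cH_k^\Ga$ vanishes on $\Om$. Then $\varphi u=0$, and \eqref{eq:partition} gives $u=\sum_y\varphi_y\cdot yu$. This is a fixed finite sum and $\eps\leqslant1/2$. By Lemma \ref{lem:estimate}, its norm is $O(k^s2^{-k})\|u\|$. So $u=0$ if $k$ is large.
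\end{proof}

\subsection{Vanishing of group cohomology}

\begin{prop}\label{prop:acyclic}
For large $k$ we have $H^i(\Ga,\cH_k)=0$ for all $i\geqslant1$.
\end{prop}

\begin{proof}
It suffices to treat $1\leqslant i\leqslant c$. The space of cochains $\Hom_\Ga(R_i,\cH_k)$ is a finite product of copies of $\cH_k$, indexed by the tuples that begin with $1$. We give it the maximum norm. The coboundary maps are continuous.

\smallskip
{\bf Step 1: an operator homotopic to the identity.} For $x,y\in\Ga$ define the smooth function
\begin{equation}\label{eq:theta}
t(x,y)=(x\varphi)\,\chi_y+x\varphi_{x^{-1}y}
\end{equation}
on $Y$. We call the first summand \emph{good} and the second \emph{bad}. For fixed $x$, only finitely many of the functions $t(x,y)$ are nonzero, and $\sum_yt(x,y)=1$. Moreover, $t(\ga x,\ga y)=\ga\,t(x,y)$. Therefore the formula
$$
(Tu)(x_0,\dots,x_i)=\sum_{y_0,\dots,y_i}t(x_0,y_0)\cdots t(x_i,y_i)\,u(y_0,\dots,y_i)
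$$
defines a chain map of $\Hom_\Ga(S_\bullet,\cH_k)$. It is homotopic to the identity through the prism operator, which sends a cochain $u$ of degree $i+1$ to the cochain with value
$$
\sum_{l=0}^{i}(-1)^l\sum_{y_l,\dots,y_i}t(x_l,y_l)\cdots t(x_i,y_i)\,u(x_0,\dots,x_l,y_l,\dots,y_i)
$$
at $(x_0,\dots,x_i)$.

For $u\in\Hom_\Ga(R_i,\cH_k)$, let $\Psi u$ be the restriction of $T(u\circ\rho)$ to $R_i$. The restriction of $\rho$ to $R_\bullet$ is an endomorphism of a free resolution which lifts the identity, so it is homotopic to the identity. Hence $\Psi$ is a chain map inducing the identity on $H^\bullet(\Ga,\cH_k)$.

\smallskip
{\bf Step 2: the good part.} Fix a tuple $(x_0,\dots,x_i)$ of diameter at most $D$ with $x_0=1$. Expand $(\Psi u)(x_0,\dots,x_i)$ by means of \eqref{eq:theta}. The terms in which every factor is good add up to
$$
\sum_{y_0,\dots,y_i}(x_0\varphi)\cdots(x_i\varphi)\,\chi_{y_0}\cdots\chi_{y_i}\;u(\rho(y_0,\dots,y_i)).
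$$
The coefficient is symmetric in $y_0,\dots,y_i$, while $\rho$ is alternating. Since $i\geqslant1$, this finite sum is zero.

\smallskip
{\bf Step 3: the bad part.} What remains is a finite sum of terms $\psi\cdot u(\tau)$. Here $\tau$ is a tuple occurring in some $\rho(y_0,\dots,y_i)$, and $\psi$ is a constant times a product of $i+1$ factors, at least one of which is bad. The list of pairs $(\psi,\tau)$ does not depend on $k$ or $u$.

Let $[v]\in\supp\psi$. If the $l$-th factor is bad, then \eqref{eq:partition} gives
$$
N_v(y_l)\leqslant\eps N_v(x_l)\leqslant M\eps\|v\| .
$$
Since there is a bad factor, it follows that $\nu(v)\leqslant M\eps\|v\|$. If the $l$-th factor is good, then \eqref{eq:good} now gives $N_v(y_l)\leqslant\kappa^{-1}M\eps\|v\|$. Let $y$ be the first entry of $\tau$. By Lemma \ref{lem:straight}(2) and \eqref{eq:eps},
$$
J_y\leqslant1/2\qquad\text{on }\supp\psi .
$$
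We have $u(\tau)=y\,u(y^{-1}\tau)$, and $y^{-1}\tau$ begins with $1$. Thus Lemma \ref{lem:estimate} yields $\|\psi\cdot u(\tau)\|=O(k^s2^{-k})\|u\|$. Consequently $\|\Psi\|<1$ in degree $i$ for all large $k$.

\smallskip
{\bf Step 4: conclusion.} Let $u$ be a cocycle of degree $i$. The series $u'=\sum_{j\geqslant0}\Psi^ju$ converges to a cocycle, and $u=u'-\Psi u'$. By Step 1, $u$ is a coboundary.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We prove a more general statement.

\begin{thm}\label{thm:general}
Consider a convex action on $(Y,L)$, with $X=\Om/\Ga$, and let $E$ be a $\Ga$-equivariant holomorphic vector bundle on $Y$. For all large $k$ there is a spectral sequence
$$
H^i\big(\Ga,H^j(Y,E\otimes L^k)\big)\Longrightarrow H^{i+j}(X,E\otimes L^k).
$$
\end{thm}

\begin{proof}
Let $n=\dim Y$. For $0\leqslant q\leqslant n$, let $\cH^q$ be the space of $(0,q)$-currents on $Y$ with values in $E\otimes L^k$ and of Sobolev class $n-q$. By Hodge theory, the complex $(\cH^\bullet,\bar\partial)$ computes $H^\bullet(Y,E\otimes L^k)$. The analogous Sobolev complex on $X$ computes $H^\bullet(X,E\otimes L^k)$.

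Take $k$ so large that Propositions \ref{prop:poincare} and \ref{prop:acyclic} apply to each $\cH^q$, and consider the double complex $\Hom_\Ga(R_i,\cH^q)$. Its cohomology in the direction $i$ is concentrated in degree $0$. There it equals the Sobolev complex of $X$, because restriction to $\Om$ commutes with $\bar\partial$. So the total cohomology is $H^\bullet(X,E\otimes L^k)$. Taking cohomology first in the direction $q$, and using that $R_i$ is free, gives the spectral sequence.
\end{proof}

In the setting of Theorem \ref{thm:main}, the action is convex with the required stable set, by Proposition \ref{prop:convex}. Since $L$ is ample, $H^j(\cF,E\otimes L^k)=0$ for $j>0$ and large $k$, and the spectral sequence collapses. Finally, $H^0(\cF,L^k)=V_{k\la}^*$ by the Borel--Weil theorem. \qed

\begin{proof}[Proof of Corollary \ref{cor:adjoint}]
Each positive root is a sum of simple roots. Hence \eqref{eq:adapted} holds with $I=\{w:w\theta>0\}$, and Theorem \ref{thm:main} applies. If $\Ga$ is a Zariski dense surface group, then neither $V_{k\theta}$ nor its dual has a nonzero invariant vector. So $H^0$ and $H^2$ vanish, and the Euler characteristic gives the dimension of $H^1$.
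\end{proof}

\section{Removing the thickened limit set}\label{sec:remove}

In this section $\Ga$ is any $Q$-Anosov subgroup and $I$ is any balanced thickening as in Theorem \ref{thm:known}. Let $\Om=\cF\setminus\Th(\La)$, let $n=\dim\cF$, and let $e=n-m$ be the dimension of the thickening of a point. By Theorem \ref{thm:known}(3) there is a map
$$
\pi:\Th(\La)\to\geo\Ga,\qquad\pi^{-1}(\eta)=\Th(\xi(\eta)).
$$
It is continuous, because its graph is compact. By \cite{BM}, the topological dimension of $\geo\Ga$ is $c-1$. Hurewicz's inequality \cite[Theorem VI 7]{HW} then gives
\begin{equation}\label{eq:dim}
\dim_{\rm top}\Th(\La)\leqslant2e+c-1 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:low}}

Let $E'=E^*\otimes K_\cF$, where $K_\cF$ is the canonical bundle. For a closed set $Z\subset\cF$, let $H^j(Z,E')$ be the cohomology of the topological restriction of the sheaf $\cO(E')$ to $Z$. It is the direct limit of the groups $H^j(U,E')$ over the neighborhoods $U$ of $Z$.

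\begin{lem}\label{lem:germs}
$H^j(\Th(\La),E')=0$ for $j\geqslant e+c$.
\end{lem}

\begin{proof}
A compact analytic subset of dimension $e$ has a basis of strongly $(e+1)$-complete neighborhoods \cite{De}. On such a neighborhood, coherent cohomology vanishes in degrees greater than $e$ \cite{AG}. So $H^j(\pi^{-1}(\eta),E')=0$ for $j>e$. These groups are the stalks of the higher direct images under the proper map $\pi$. The lemma follows from the Leray spectral sequence, since $\geo\Ga$ has dimension $c-1$.
\end{proof}

Let $\cA^j$ denote smooth $(0,j)$-forms with values in $E'$. We have an exact sequence of complexes of $\Ga$-modules
$$
0\to\cA^\bullet_c(\Om)\to\cA^\bullet(\cF)\to\cA^\bullet(\Th(\La))\to0 .
$$
The last term consists of germs along $\Th(\La)$, and it computes the groups of Lemma \ref{lem:germs}. Let $C_\bullet$ be a finite free resolution of $\C$, for instance the simplicial chains of the Rips complex. Apply $C_\bullet\otimes_\Ga(\cdot)$, placing $C_i\otimes_\Ga\cA^j$ in degree $j-i$. By the lemma, the third complex has no cohomology in degrees at least $e+c$. Hence the map
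$$
\iota_j:H^j\big(C_\bullet\otimes_\Ga\cA_c^\bullet(\Om)\big)\to H^j\big(C_\bullet\otimes_\Ga\cA^\bullet(\cF)\big)
$$
is surjective for $j=e+c$ and bijective for $j>e+c$.

The action on $\Om$ is free and proper. So each $\cA^j_c(\Om)$ has no higher $\Ga$-homology, and its coinvariants are the forms on $X$. The source of $\iota_j$ is therefore $H^j(X,E')$, which is dual to $H^{n-j}(X,E)$.

The group $H^q_\Ga(\cF,E)$ is the cohomology of the total complex of $\Hom_\Ga(C_\bullet,\cA^{0,\bullet}(\cF,E))$. Integration over $\cF$ pairs $H^{n-j}_\Ga(\cF,E)$ with the target of $\iota_j$. This pairing is perfect, because $C_\bullet$ is finite and free and Serre duality holds on $\cF$. Under the two dualities, extension by zero is transposed to restriction. Taking $j=n-q$ proves the first assertion.

Assume now that $m\geqslant c+2$. By \eqref{eq:dim}, $\dim_{\rm top}\Th(\La)\leqslant2n-6$. By Alexander duality, $H^i(\cF,\Z)\to H^i(\Om,\Z)$ is bijective for $i\leqslant2$, and hence so is $H^i_\Ga(\cF,\Z)\to H^i(X,\Z)$. By the first assertion, $H^i_\Ga(\cF,\cO)\to H^i(X,\cO)$ is bijective for $i=1$ and injective for $i=2$. The five lemma, applied to the exponential sequences, gives $H^1_\Ga(\cF,\cO^*)\cong\Pic(X)$. The left-hand side is the group of equivariant line bundles. \qed

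\subsection{Proof of Theorem \ref{thm:mero}}

First, $m\geqslant2$ (compare \cite[\S4]{DS}). Otherwise $w_0s\in I$ for some simple reflection $s$. The group $W$ is irreducible of rank at least $2$, so the elements of its proper standard parabolic subgroups have length at most $\ell(w_0)-2$. Hence every simple reflection occurs in $w_0s$, and $s\leqslant w_0s$. Then $s\in I$, contradicting $w_0I=W\setminus I$.

As $c\leqslant2$, the inequality \eqref{eq:dim} gives $\dim_{\rm top}\Th(\La)\leqslant2n-3$. In particular $\Th(\La)$ contains no hypersurface, is nowhere dense, and separates no connected open set \cite[Theorem IV 4]{HW}.

\begin{lem}\label{lem:levi}
Every meromorphic function $f$ on $\Om$ is rational.
\end{lem}

\begin{proof}
Let $\Sigma\subset\Th(\La)$ be the closed set of points near which $f$ has no meromorphic extension. Local extensions are unique, so $f$ is meromorphic on $\cF\setminus\Sigma$. By Levi's theorem, $f$ extends from any Hartogs figure in $\cF\setminus\Sigma$ to the associated polydisc. The extension agrees with $f$ off $\Sigma$, since $\Sigma$ does not separate the polydisc. Therefore $\cF\setminus\Sigma$ is locally pseudoconvex.

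Suppose that $z\in\Sigma$, and let $\eta=\pi(z)$. Work in coordinates centered at $z$. Since $m\geqslant2$, there are a complex $2$-plane $\Pi$ through $z$ and a closed ball $\Delta\subset\Pi$ centered at $z$ such that $\Delta\cap\pi^{-1}(\eta)=\{z\}$. The space $\geo\Ga$ is a circle or a Cantor set. So $\eta$ has a closed neighborhood $A$ with finite frontier $\partial A$ such that $\pi^{-1}(A)$ misses $\partial\Delta$. The set $Z=\Delta\cap\pi^{-1}(\partial A)$ is a compact analytic subset of the open ball. Hence it is finite, and it does not contain $z$.

Choose a polynomial $p$ on $\Pi$ with $p(z)=1$ and $p|_Z=0$. For small $\eps>0$, the strictly plurisubharmonic function $u=|p|^2+\eps\|\cdot\|^2$ is less than $1$ on $Z$. Its maximum on the compact set $\Sigma\cap\Delta\cap\pi^{-1}(A)$ is at least $1$. So the maximum is attained at a point outside $Z\cup\partial\Delta$, and this point is a local maximum of $u$ on $\Sigma\cap\Pi$. But a strictly plurisubharmonic function has no local maximum on a closed subset of a domain in $\C^2$ with locally pseudoconvex complement \cite{Sl}. Thus $\Sigma$ is empty, and $f$ is meromorphic on the projective manifold $\cF$.
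\end{proof}

The lemma gives the description of the meromorphic functions on $X$. An invariant rational function is also invariant under the Zariski closure of $\Ga$, so it is constant when $\Ga$ is Zariski dense.

Let $\alpha$ be a holomorphic $1$-form on $\Om$, and view the elements $Z$ of the Lie algebra $\mathfrak g$ of $G$ as vector fields on $\cF$. Each function $\alpha(Z)$ is rational by the lemma. It has no poles, since $\Th(\La)$ contains no hypersurface, so it is constant. The linear form $Z\mapsto\alpha(Z)$ vanishes on the isotropy algebras of the points of $\Om$. By analytic continuation it vanishes on all isotropy algebras, and these span $\mathfrak g$. Hence $\alpha=0$, and $h^{1,0}(X)=0$.

On the other hand, $\Om$ is connected, so $\pi_1(X)$ surjects onto $\Ga$ and $b_1(X)>0$. A compact manifold bimeromorphic to a K\"ahler manifold satisfies $b_1=2h^{1,0}$. This completes the proof. \qed

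\section{Examples}\label{sec:examples}

\begin{example}
Let $\Ga<\SL(2,\C)$ be convex-cocompact. Then every positive weight is adapted, and $H^q(\Om/\Ga,\cO(k))\cong H^q(\Ga,\Sym^k\C^2)$ for large $k$. If $\Ga$ is a uniform lattice, then $\Om$ is empty, and we recover the known vanishing of these groups for large $k$. If $\Ga$ is a cocompact Fuchsian group, the formula fails for $k=q=0$, because $\Om/\Ga$ has two components.
\end{example}

\begin{example}
Let $\Ga$ be the image of a convex-cocompact group under a principal homomorphism $\SL(2,\C)\to G$. This includes the $G$-quasi-Fuchsian groups of \cite{DS}. All the vectors $\mu(\ga)$ are multiples of one regular vector $\mu_0$. So $\la$ is adapted exactly when $\langle w\la,\mu_0\rangle\ne0$ for all $w\in W$. Thus every dominant weight outside finitely many hyperplanes is adapted, each to its own thickening.
\end{example}

\begin{example}
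For $G=\SL(3,\C)$ and $\la=\theta$, the manifold $\cF$ is the full flag manifold and $m=2$. Here the theorem of \cite{DS} on line bundles gives no information. For every Zariski dense Borel--Anosov surface group of genus $g$ and all large $k$, Corollary \ref{cor:adjoint} gives
$$
\dim H^1(X,L^k)=(2g-2)(k+1)^3,\qquad H^q(X,L^k)=0\quad(q\ne1).
$$
The corollary also applies to a torsion-free uniform lattice in $\SU(2,1)$, although $\Th(\La)$ then separates $\cF$. The flags whose point lies in the invariant ball form a component of $\Om$. Its quotient is a $\bP^1$-bundle over a ball quotient, and is projective. So Theorem \ref{thm:mero} does not extend to all Anosov subgroups.
\end{example}

\begin{example}
Let a cocompact Fuchsian group $\Ga$ act diagonally on $\cF=\bP^1\times\bP^1$. For $r_1>r_2>0$, the bundle $\cO(r_1,r_2)$ is adapted, with $\Om=(\bP^1\setminus\bP^1(\R))\times\bP^1$. On the same quotient $X$, take $L=\cO(r_1,r_2)$ with $0<r_1<r_2$. Multiply $\det(z_1,z_2)^{kr_2}$ by an automorphic form of weight $k(r_2-r_1)$ in $z_1$. This gives a nonzero section of $L^k$ on $X$ for all large $k$. However, $\Sym^{kr_1}\C^2\otimes\Sym^{kr_2}\C^2$ has no nonzero $\Ga$-invariant vector. Thus the formula of Theorem \ref{thm:main} fails for all large powers of this ample bundle.
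\end{example}

\end{document}
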